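\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Opd}{\mathbf{Opd}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\signs}{\{\pm 1\}}
\newcommand{\iso}{\cong}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\done}{\hfill\ensuremath{\Box}}
\newenvironment{prooflike}[1]{\begin{trivlist}\item\textbf{#1}\ }
{\end{trivlist}}
\newenvironment{proof}{\begin{prooflike}{Proof}}{\end{prooflike}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}

\title{How many operads induce the same monad?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leinster found two non-isomorphic non-symmetric operads with isomorphic
monads. We determine the full extent of this phenomenon: every nonempty
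small groupoid is equivalent to the groupoid of all operads inducing some
one monad on the category of sets. Thus the number of such operads and the
automorphism group of each can be prescribed at will. So too can their
behaviour under reversal.
\end{abstract}

\section*{Introduction}

An operad cannot always be recovered from its algebraic theory. Here
`operad' without qualification refers to a one-coloured non-symmetric operad
of sets, and the algebraic theory of an operad $P$ is the induced monad
$E \mapsto \sum_n P(n) \times E^n$ on $\Set$. Leinster~\cite{Lei} observed
that $P$ induces the same monad as its reverse $\rev{P}$, which has the same
operations but in which the composite of $\theta$ with
$(\theta_1, \ldots, \theta_n)$ is
$\theta \circ (\theta_n, \ldots, \theta_1)$. He then constructed an operad
with $P \not\iso \rev{P}$. This leaves the question of how many operads can
share a monad, and of what constraints such a collection of operads must
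satisfy.

Say that $P$ \demph{induces} a monad $S$ if the monad of $P$ is isomorphic
to $S$. The operads inducing $S$ and the isomorphisms between them form a
groupoid $\Opd(S)$. It is essentially small, and Leinster's theorem says
that it can have at least two isomorphism classes. We prove that it can be
anything at all.

\begin{theorem}
\label{thm:groupoid}
Every nonempty small groupoid is equivalent to $\Opd(S)$ for some monad $S$
on $\Set$.
\end{theorem}

For instance, every nonzero cardinal is the exact number of isomorphism
classes of operads inducing some monad. For any two groups, there is a monad
induced by exactly two operads, whose automorphism groups are the given ones.

Reversal acts on $\Opd(S)$, and this action is unconstrained too. To make
this precise, let $\Aut^\pm(P)$ be the set of pairs $(f, e)$ in which either
$e = 1$ and $f$ is an automorphism of $P$, or $e = -1$ and $f$ is an
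isomorphism $P \to \rev{P}$. It is a group under
$(f, e)(f', e') = (ff', ee')$, and we call $e$ the \demph{sign} of $(f, e)$.

\begin{theorem}
\label{thm:main}
Let $(H_i)_{i \in I}$ be a nonempty family of groups, equipped with
homomorphisms $\varepsilon_i \colon H_i \to \signs$. Then there are a monad
$S$ on $\Set$ and operads $P_i$ $(i \in I)$ inducing it, such that:
\begin{enumerate}
\item \label{main:all}
for every operad $P$ inducing $S$, there is a unique $i \in I$ for which
$P \iso P_i$ or $P \iso \rev{P_i}$
\item \label{main:aut}
for each $i$, there is an isomorphism $\Aut^\pm(P_i) \iso H_i$ under which
the sign corresponds to $\varepsilon_i$
\item \label{main:small}
each $P_i$ is generated by operations of arity at most $3$, and $P_i(0)$ and
$P_i(1)$ are one-element sets.
\end{enumerate}
If $I$ and all the groups $H_i$ are finite, then the operads $P_i$ can be
taken to be finitely presented and finite in each arity.
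\end{theorem}

Theorem~\ref{thm:groupoid} follows. Indeed, given a groupoid whose connected
components have automorphism groups $N_i$, take $H_i = N_i \times \signs$
and let $\varepsilon_i$ be the projection.

The proof has three parts. First, $\Opd(S)$ is described by the action of a
group on a Stone space, that is, a totally disconnected compact Hausdorff
space (Section~\ref{sec:ord}). Second, every such action, equipped with a
suitable involution, comes from a monad (Section~\ref{sec:operad}). It then
remains to find an action with prescribed orbits and stabilizers
(Section~\ref{sec:action}). The difficulty here is compactness, since
compactifying an action usually creates unwanted orbits.
Section~\ref{sec:const} shows that operations of arity $0$ are essential to
the second part, and Section~\ref{sec:further} discusses the limits of the
theorem and its relation to earlier work.

\section{The orderings of a symmetric operad}
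\label{sec:ord}

In this section we describe $\Opd(S)$ in terms of a group action. The
description is a form of the standard fact that an operad is a symmetric
operad equipped with a map to the associative operad; compare
\cite[Cor~6.2.4]{HOHC} and \cite[Section~1]{Lei}.

We let a symmetric operad $O$ have a set $O(A)$ of operations for each
finite set $A$ of inputs, functorially in bijections, and write $O(n)$ for
$O(\{1, \ldots, n\})$. The substitution of $\phi$ into the input $a$ of
$\theta$ is written $\theta \circ_a \phi$. The monad of $O$ is
$E \mapsto \sum_n O(n) \times_{\Sigma_n} E^n$. By a theorem of
Weber~\cite{Web}, building on Joyal~\cite{Joy}, this construction is an
equivalence from symmetric operads to analytic monads and weakly cartesian
monad maps. Natural isomorphisms are weakly cartesian, so
\begin{equation}
\label{eq:weber}
\textit{symmetric operads with isomorphic monads are isomorphic.}
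\end{equation}

Let $L$ be the associative operad: $L(A)$ is the set of total orders on $A$,
and composition replaces a point by an interval. An \demph{ordering} of a
symmetric operad $O$ is a map $x \colon O \to L$ of symmetric operads. The
set $\Ord(O)$ of orderings is closed in the product of finite sets
$\prod_n \prod_{\theta \in O(n)} L(n)$, so it is a Stone space. The group
$\Aut(O)$ acts on it by homeomorphisms, with $gx = x \circ g^{-1}$.
Reversing all the total orders gives a continuous involution $x \mapsto -x$,
which commutes with the action. If $O$ has an operation of arity at least
$2$ then the involution has no fixed points; if not, $\Ord(O)$ is a single
point.

Each ordering $x$ determines an operad $O_x$, with
\[
O_x(n) = \{ \theta \in O(n) \mid x(\theta) \text{ is the order }
1 < \cdots < n \}
\]
and composition inherited from $O$.

\begin{lemma}
\label{lem:ord}
Let $O$ be a symmetric operad with monad $S$, and let $x$ and $y$ range over
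its orderings.
\begin{enumerate}
\item \label{ord:obj}
An operad induces $S$ if and only if it is isomorphic to some $O_x$.
\item \label{ord:map}
The maps $O_x \to O_y$ correspond, by restriction, to the endomorphisms $f$
of $O$ satisfying $y \circ f = x$. In particular, the isomorphisms
correspond to the elements $g \in \Aut(O)$ satisfying $gx = y$.
\item \label{ord:rev}
$O_{-x} \iso \rev{O_x}$, and there is a sign-preserving isomorphism
\[
\Aut^\pm(O_x) \iso \{ (g, e) \in \Aut(O) \times \signs \mid gx = ex \}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sigma_n$ acts simply transitively on $L(n)$, the action map
$O_x(n) \times \Sigma_n \to O(n)$ is a bijection. So $O$ is the
symmetrization of $O_x$, and $O_x$ induces $S$. Conversely, let $P$ induce
$S$. Its symmetrization $O'$, given by $O'(n) = P(n) \times \Sigma_n$, has a
canonical ordering $x'$ with $O'_{x'} \iso P$, and $O' \iso O$
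by~\eqref{eq:weber}. This proves~(\ref{ord:obj}).

For~(\ref{ord:map}), a map $O_x \to O_y$ extends uniquely to a map
$f \colon O \to O$ of symmetrizations. By equivariance, an endomorphism $f$
carries $O_x$ into $O_y$ if and only if $y \circ f = x$.

For~(\ref{ord:rev}), let $r$ be the function that relabels the inputs of
each $n$-ary operation by $k \mapsto n + 1 - k$. Then
\[
r(\theta \circ (\theta_1, \ldots, \theta_n))
= r\theta \circ (r\theta_n, \ldots, r\theta_1),
\]
so $r$ restricts to an isomorphism $O_{-x} \to \rev{O_x}$.
By~(\ref{ord:map}), the isomorphisms $O_x \to \rev{O_x}$ are therefore the
restrictions of the functions $rg$ with $gx = -x$. The resulting bijection
is a group isomorphism, since $r^2 = 1$ and $r$ commutes with $\Aut(O)$.
\done
\end{proof}

Here is a first application, which already shows that every nonzero cardinal
is a possible number of isomorphism classes. Given a set $J$, let $O$ be the
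symmetric operad with binary generators $a_j, b_j$ and relations
\[
a_j \circ_1 a_j = b_j \circ_1 b_j \qquad (j \in J).
\]
A choice of orders for the generators respects the relations just when $a_j$
and $b_j$ receive the same order for each $j$. So $\Ord(O) = \signs^J$. The
set $O(2)$ consists of the generators and their transposes, and the only
equalities between formally different composites of arity $3$ are
relabellings of the defining relations. Hence every automorphism permutes
the pairs $\{a_j, b_j\}$, and clearly every permutation of $J$ arises. The
operads inducing the monad of $O$ are thus classified by the pairs of
cardinals with sum $|J|$. There are $n + 1$ such pairs if $|J| = n$ is
finite, and $\mu$ of them if $|J| = \aleph_\mu$ for an infinite cardinal
$\mu$.

\section{From a group action to an operad}
\label{sec:operad}

We now show that the structure just found on $\Ord(O)$ is subject to no
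further restriction.

\begin{propn}
\label{prop:realize}
Let $X$ be a nonempty Stone space with a fixed-point-free continuous
involution $x \mapsto -x$. Let a group $G$ act on $X$, not necessarily
faithfully, by homeomorphisms commuting with the involution. Then there are
a symmetric operad $O$, an isomorphism $G \iso \Aut(O)$, and a homeomorphism
$X \iso \Ord(O)$ respecting the actions and the involutions.

Moreover, $O$ can be chosen so that each $O_x$ is generated in arities at
most $3$, has just one operation in each of the arities $0$ and $1$, and, if
$G$ and $X$ are finite, is finitely presented and finite in each arity.
\end{propn}

The starting point is that a total order is a tournament with no cyclic
triangle. In other words, it is a family of signs
$\theta_{ij} = -\theta_{ji}$ such that $\theta_{ij}$, $\theta_{jk}$ and
$\theta_{ki}$ are never all equal. We will replace the signs by more general
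labels.

Let $B$ be a set with a fixed-point-free involution $b \mapsto -b$. The
\demph{variants} of a triple $(a, b, c) \in B^3$ are the cyclic rotations of
$(a, b, c)$ and of $(-c, -b, -a)$. A triple is \demph{degenerate} if one of
its entries is the negative of another. A \demph{system} is such a set $B$
together with a set of triples, called \demph{allowed}, that is closed under
taking variants and contains all the degenerate triples. A map of systems is
a function preserving negation and allowed triples. The set $\signs$ is a
system in which the allowed triples are the non-constant ones, and a
\demph{solution} of $B$ is a map of systems $B \to \signs$.

\begin{lemma}
\label{lem:system}
For each system $B$ there is a symmetric operad $O$ with $O(2) = B$, such
that restriction to arity $2$ identifies $\Aut(O)$ with $\Aut(B)$ and
$\Ord(O)$ with the space of solutions of $B$. Each $O_x$ is generated in
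arities at most $3$ and has just one operation in each of the arities $0$
and $1$. If $B$ is finite then each $O_x$ is finitely presented and finite
in each arity.
\end{lemma}

\begin{proof}
For a finite set $A$, let $K_B(A)$ be the set of families $(\theta_{ij})$ of
elements of $B$, indexed by ordered pairs of distinct elements of $A$, such
that $\theta_{ji} = -\theta_{ij}$ and
$(\theta_{ij}, \theta_{jk}, \theta_{ki})$ is allowed whenever $i, j, k$ are
distinct. Define $\theta \circ_a \phi$ as follows. A pair of inputs of
$\phi$ keeps its label from $\phi$. Any other pair takes its label from
$\theta$, with every input of $\phi$ read as $a$. Each triple of the
composite is a triple of $\theta$, a triple of $\phi$, or degenerate, so it
is allowed. This makes $K_B$ a symmetric operad, functorially in $B$, with
$K_{\signs} = L$. The sets $K_B(0)$ and $K_B(1)$ have one element each,
$K_B(2) = B$, and $K_B(3)$ is the set of allowed triples.

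Let $O$ be the symmetric operad generated by the operations of $K_B$ of
arity at most $3$, subject to all the equations true in $K_B$ that express a
generator as the identity, as a relabelling of a generator, or as a
composite $\theta \circ_a \phi$ of two generators.

Every operation of $O$ is represented by a tree of generators. In a tree
with more than one vertex, a vertex of arity $0$ or $1$ can be merged with a
neighbour, using the relations. So every $n$-ary operation is either a
generator or is represented by a tree whose vertices have arity $2$ or $3$.
Such a tree has at most $n - 1$ vertices, and if $n \leq 3$ it reduces to a
generator. It follows that the canonical map $O \to K_B$ is bijective in
arities at most $3$, and that each $O(n)$ is finite if $B$ is.

The entries of a ternary operation are recovered by substituting the nullary
operation into each of its inputs in turn. So any map $O \to O$ or $O \to L$
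acts entrywise on ternary operations. It therefore restricts to a map of
systems in arity $2$, and is determined by that restriction. Conversely, a
map of systems $B \to B$ or $B \to \signs$ acts on the generators and
respects the relations. This gives the descriptions of $\Aut(O)$ and
$\Ord(O)$. The latter is a homeomorphism onto the subspace of solutions in
$\signs^B$, being a continuous bijection between compact Hausdorff spaces.

Finally, fix an ordering $x$. Each generator is uniquely a relabelling of
one in $O_x$, and each composition relation is a relabelling of one among
generators in $O_x$. So these generators, with their composition relations
and the identity relation, present $O_x$. This presentation is finite if $B$
is. \done
\end{proof}

\begin{prooflike}{Proof of Proposition~\ref{prop:realize}}
We construct a system $B$ with solution space $X$ and automorphism group
$G$.

Let $F$ be the set of continuous functions $f \colon X \to \signs$ with
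$f(-x) = -f(x)$ for all $x$. It has the involution $f \mapsto -f$ and the
$G$-action $(gf)(x) = f(g^{-1}x)$. Cover $X$ by finitely many clopen sets
$U_1, \ldots, U_n$ with $U_k \cap -U_k = \emptyset$. For $x \in X$, take the
least $k$ such that $x \in U_k \cup -U_k$, and put $f_0(x) = 1$ if
$x \in U_k$ and $f_0(x) = -1$ otherwise. This defines an element
$f_0 \in F$. Every continuous function $f_0^{-1}(1) \to \signs$ extends to
an element of $F$, so $F$ separates the points of $X$.

Put $\Lambda = G \amalg F$ and choose a well-order $<$ on $\Lambda$. The
symbol $1 \in \Lambda$ denotes the identity of $G$. Let
\[
B = F \amalg \{ \pm[g, \lambda] \mid g \in G,\ \lambda \in \Lambda \},
\]
where the $[g, \lambda]$ are formal symbols. For $\lambda \neq 1$, define
$p(g, \lambda) \in B$ by
\[
p(g, h) = [gh, 1] \quad (h \in G \setminus \{1\}),
\qquad
p(g, f) = gf \quad (f \in F).
\]
Allow the degenerate triples and all variants of the following:
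\begin{itemize}
\item[(A)] $(f, f', f'') \in F^3$, whenever there is no $x \in X$ with
$f(x) = f'(x) = f''(x)$
\item[(B)] $([g, \lambda], [g, \lambda], -b)$, where $b = gf_0$ or
$b = [g, \mu]$ with $\lambda < \mu$
\item[(C)] $([g, 1], -[g, \lambda], p(g, \lambda))$, where
$\lambda \neq 1$.
\end{itemize}
The action of $G$ on $F$ extends to an action on the system $B$ by
$g'[g, \lambda] = [g'g, \lambda]$, and this action is faithful.

\emph{The solutions.} For $x \in X$, put
\[
s_x(f) = f(x), \qquad s_x(\pm[g, \lambda]) = \pm(gf_0)(x).
\]
Inspection of (A)--(C) shows that $s_x$ is a solution. The map
$x \mapsto s_x$ is continuous and injective, and it satisfies
$s_{-x} = -s_x$ and $s_{gx} = s_x \circ g^{-1}$.

To prove that it is surjective, let $s$ be a solution. By~(B),
$s([g, \lambda]) = s(gf_0)$, so $s$ is determined by its values on $F$. Put
$F_+ = \{ f \in F \mid s(f) = 1 \}$, choose $k \in F_+$, and consider the
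closed sets
\[
V_f = \{ x \in X \mid f(x) = k(x) = 1 \} \qquad (f \in F_+).
\]
They are nonempty, since $V_f = \emptyset$ would imply $f = -k$. Given
$f, f' \in F_+$, let $m \in F$ be the pointwise majority of $f$, $f'$ and
$-k$. Then $(f, f', -m)$ is of type~(A), so $m \in F_+$; and
$V_m = V_f \cap V_{f'}$. By compactness, some point $x$ lies in every $V_f$.
Since $F = F_+ \cup -F_+$, we have $s = s_x$. So $x \mapsto s_x$ is a
homeomorphism onto the space of solutions.

\emph{The automorphisms.} For distinct $a, b \in B$, write $a \to b$ if
$(a, a, -b)$ is allowed. Such a triple is not degenerate. Nor is it a
variant of a triple of type~(A), which would force $a = b$, or of type~(C),
whose entries are distinct. So the arrows are exactly
\[
e[g, \lambda] \to e[g, \mu] \quad (\lambda < \mu)
\qquad \text{and} \qquad
e[g, \lambda] \to e\, gf_0,
\]
where $e \in \signs$. Thus $F$ is the set of elements with no outgoing
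arrow, and the directed graph induced on $B \setminus F$ is a disjoint union
of copies of $(\Lambda, <)$. A well-ordered set has no nontrivial
automorphism. So any automorphism $\alpha$ of $B$ preserves $F$ and
satisfies
\[
\alpha[g, \lambda] = e_g [\gamma(g), \lambda]
\]
for some signs $e_g$ and some function $\gamma \colon G \to G$.

Take $g \in G$ and $\lambda \neq 1$, and apply $\alpha$ to the corresponding
triple~(C). The result is the allowed triple
\begin{equation}
\label{eq:image}
\bigl( e_g[\gamma(g), 1],\ -e_g[\gamma(g), \lambda],\
\alpha\, p(g, \lambda) \bigr).
\end{equation}
It is nondegenerate, has distinct entries and is not contained in $F$, so it
is a variant of a triple of type~(C). Any such variant has exactly one entry
of the form $\pm[g', \lambda']$ with $\lambda' \neq 1$. In~\eqref{eq:image}
that entry is in the middle, so~\eqref{eq:image} equals
\[
\begin{array}{ll}
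\bigl( [\gamma(g), 1],\ -[\gamma(g), \lambda],\ p(\gamma(g), \lambda) \bigr)
& \text{if } e_g = 1, \\[2pt]
\bigl( -p(\gamma(g), \lambda),\ [\gamma(g), \lambda],\ -[\gamma(g), 1] \bigr)
& \text{if } e_g = -1.
\end{array}
\]
The second case is impossible, as
$p(\gamma(g), \lambda) \neq [\gamma(g), 1]$. Hence $e_g = 1$ and
$\alpha\, p(g, \lambda) = p(\gamma(g), \lambda)$. Taking $g = 1$ gives
$\gamma(h) = \gamma(1)h$ for all $h \in G$ and $\alpha f = \gamma(1) f$ for
all $f \in F$. So $\alpha$ is the action of $\gamma(1)$, and
$\Aut(B) \iso G$.

The system $B$ is finite if $G$ and $X$ are, so Lemma~\ref{lem:system}
completes the proof. \done
\end{prooflike}

\section{The group action}
\label{sec:action}

To prove the main theorem, we still need the following result, which does
not involve operads.

\begin{propn}
\label{prop:action}
Let $(H_i)_{i \in I}$ be a nonempty family of groups. Then there are a group
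$G$, the free product of the groups $H_i$ and a free group, an action of $G$
by homeomorphisms on a Stone space $Y$, and points $y_i \in Y$, such that
every orbit contains $y_i$ for exactly one $i$ and the stabilizer of $y_i$
is $H_i$.
\end{propn}

The plan is to make each $H_i$ act with a single fixed point, then to merge
the unwanted orbits one at a time by adjoining new homeomorphisms. To avoid
enlarging the stabilizers, we first build a large supply of homeomorphisms
that are in general position away from one point.

Choose a group $H$ containing every $H_i$, and an infinite cardinal $\kappa$
at least as large as $|H|$ and $|I|$. Let $C$ be the compact abelian group
$(\mathbb{Z}/2)^\kappa$. It has $2^\kappa$ points and $\kappa$ clopen
subsets. Any product of $\kappa$ finite discrete spaces, each with at least
two points, is homeomorphic to $C$, as one sees by grouping the factors into
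Cantor sets. Call an action of $H$ by homeomorphisms on a space with a base
point $0$ \demph{almost free} if it fixes $0$ and is free on the complement
of $0$. The diagonal action on a product of almost free spaces is almost
free.

\begin{lemma}
\label{lem:almost}
There is an almost free action of $H$ on the space $C$.
\end{lemma}

\begin{proof}
For each $g \in H \setminus \{1\}$, choose a nonempty finite
$\langle g \rangle$-set $A_g$ on which $g$ has no fixed point. Let $W_g$ be
the space of functions $u \colon H \to A_g$ satisfying $u(gh) = g\,u(h)$ for
all $h$, with $H$ acting by $(hu)(h') = u(h'h)$. As a space, $W_g$ is a
power of $A_g$. The element $g$ fixes no point of it, since
$(gu)(1) = g\,u(1)$. So $H$ acts freely on
$W = C \times \prod_{g \neq 1} W_g$, where the action on the first factor is
trivial; and $W$ is homeomorphic to $C$.

Adjoin an isolated fixed point to form $W_+$, and put $E = (W_+)^\kappa$.
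The action on $E$ is almost free. Since $C$ is homogeneous, it suffices to
show that $E$ is homeomorphic to $C$.

Let $\chi \colon W_+ \to \mathbb{Z}/2$ be the indicator function of $W$.
Both fibres of the map $W_+ \times C \to \mathbb{Z}/2$,
$(w, c) \mapsto \chi(w)$, are homeomorphic to $C$, so this map is a trivial
bundle with fibre $C$. Put $q = \chi^\kappa \colon E \to C$. Taking
$\kappa$th powers and using $C^\kappa \iso C$, we find that
$E \times C \to C$, $(e, c) \mapsto q(e)$, is also a trivial bundle with
fibre $C$. Now $E \iso E^\omega$, and $E^\omega$ is the inverse limit of the
spaces $E^n \times C$ $(n \geq 0)$ along the maps
\[
(e_1, \ldots, e_{n+1}, c) \longmapsto (e_1, \ldots, e_n, q(e_{n+1})).
\]
Each of these is a trivial bundle with fibre $C$, so
$E \iso C^\omega \iso C$. \done
\end{proof}

Fix such an action on $C$. It need not preserve addition. In what follows,
graphs may have multiple edges, and a \demph{forest} is a graph with no
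cycles, a pair of parallel edges counting as a cycle.

\begin{lemma}
\label{lem:forest}
There are a space $Y$ homeomorphic to $C$, an almost free action of $H$ on
$Y$, and a family $(\phi_s)_{s \in T}$ of homeomorphisms $Y \to Y$, with the
following properties.
\begin{enumerate}
\item \label{forest:many}
For each $y \in Y$, there are $2^\kappa$ indices $s$ such that
$\phi_s(0) = y$.
\item \label{forest:forest}
Put $M = Y \setminus \{0\}$. Let $\Gamma$ be the bipartite graph with vertex
set $Y \amalg M/H$ and edge set $T \times M$, in which the edge $(s, m)$
joins the point $\phi_s(m)$ to the orbit $Hm$. Then $\Gamma$ is a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $Y$ as an inverse limit, at each stage adding coordinates that
break cycles. Each stage $Y_n$ will be a product of at most $\kappa$ copies
of $C$, with the diagonal action. Writing $T_n = Y_n \times C$, we will have
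a continuous map
\[
T_n \times Y_n \to Y_n, \qquad (s, m) \mapsto \phi^n_s(m),
\]
such that each $\phi^n_{(y, t)}$ is a bijection sending $0$ to $y$. Begin
with $Y_0 = C$ and $\phi^0_{(y, t)}(m) = m + y$, and fix a nonzero element
$c \in C$.

Given stage $n$, let $J_n$ be the set of triples $(V, U, h)$ in which $V$ is
a clopen neighbourhood of $0$ in $Y_n$, $U$ is a clopen subset of
$T_n \times Y_n$, and $h \in H$. Then $|J_n| \leq \kappa$. Put
$Y_{n+1} = Y_n \times C^{J_n}$ and
\[
\phi^{n+1}_{((y, a), t)}(m, b) = \bigl( \phi^n_{(y, t)}(m),\ b' \bigr),
\]
where for $j = (V, U, h) \in J_n$,
\[
b'_j =
\begin{cases}
b_j + a_j & \text{if } m \in V, \\
(h b_j) + c & \text{if } m \notin V \text{ and } ((y, t), m) \in U, \\
b_j & \text{otherwise.}
\end{cases}
\]
The three cases are clopen conditions not involving $b$, and in each of them
$b_j \mapsto b'_j$ is a bijection. So $\phi^{n+1}$ is continuous, and
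$\phi^{n+1}_{((y, a), t)}$ is a bijection sending $0$ to $(y, a)$.

Let $Y$ be the inverse limit of the spaces $Y_n$, and let $T = Y \times C$.
Then $Y$ is again a product of at most $\kappa$ copies of $C$. Passing to
the limit gives homeomorphisms $\phi_s$ $(s \in T)$ with
$\phi_{(y, t)}(0) = y$ for all $t \in C$. This proves~(\ref{forest:many}).

For~(\ref{forest:forest}), suppose that $\Gamma$ has a cycle. It consists of
distinct edges
\[
(s_1, m_1),\ (s'_1, m'_1),\ \ldots,\ (s_r, m_r),\ (s'_r, m'_r)
\qquad (r \geq 1)
\]
such that, for some $h_1, \ldots, h_r \in H$,
\begin{equation}
\label{eq:cycle}
m'_k = h_k m_k, \qquad \phi_{s'_k}(m'_k) = \phi_{s_{k+1}}(m_{k+1}),
\end{equation}
with subscripts read modulo $r$. Choose $n$ so large that these $2r$ edges
have distinct images in $T_n \times Y_n$, and the points $m_k$ and $m'_k$
all have nonzero images in $Y_n$. Choose a clopen neighbourhood $V$ of $0$
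in $Y_n$ containing none of the latter images. Choose a clopen set
$U \subseteq T_n \times Y_n$ containing the image of $(s'_r, m'_r)$ but not
that of any other edge in the cycle. Put $h = (h_r \cdots h_1)^{-1}$ and
$j = (V, U, h) \in J_n$.

Write $\beta_k \in C$ for the $j$-coordinate of $m_k$. Taking
$j$-coordinates in~\eqref{eq:cycle} gives $\beta_{k+1} = h_k \beta_k$ for
$k < r$, and
\[
\beta_1 = (h h_r \beta_r) + c = (h h_r \cdots h_1 \beta_1) + c
= \beta_1 + c.
\]
This contradicts $c \neq 0$. \done
\end{proof}

\begin{prooflike}{Proof of Proposition~\ref{prop:action}}
Take $Y$, $M$ and $(\phi_s)_{s \in T}$ as in Lemma~\ref{lem:forest}. Choose
distinct points $y_i \in Y$ $(i \in I)$, and call one of them $y_*$. The
action will be assembled from two kinds of block, each with an associated
graph.
\begin{itemize}
\item For $i \in I$, a \demph{block of type $i$} is an index $s \in T$ with
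$\phi_s(0) = y_i$. Its graph has vertex set $Y \amalg M/H_i$. For each
$m \in M$, it has an edge $(s, m)$ joining $\phi_s(m)$ to $H_i m$.
\item For $z \in Y \setminus \{y_*\}$, a \demph{block of type $z$} is a pair
$(s, s')$ of indices with $\phi_s(0) = y_*$ and $\phi_{s'}(0) = z$. Its
graph has vertex set $Y \amalg M$. For each $m \in M$, it has edges $(s, m)$
and $(s', m)$, joining the vertex $m$ of the second summand to the points
$\phi_s(m)$ and $\phi_{s'}(m)$ of the first.
\end{itemize}
A set $\mathcal{B}$ of blocks is \demph{disjoint} if no index occurs in two
of them. In that case, let $\Delta(\mathcal{B})$ be the result of gluing
their graphs along $Y$; for $\mathcal{B} = \emptyset$ this is $Y$ with no
edges. There is an evident map of graphs $\Delta(\mathcal{B}) \to \Gamma$,
and it is injective on edges. A cycle would map to a closed walk with no
repeated edge, so $\Delta(\mathcal{B})$ is a forest. Say that $\mathcal{B}$
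\demph{separates} a subset $N \subseteq Y$ if no two points of $N$ lie in
the same component of $\Delta(\mathcal{B})$.

\emph{Adding a block.} Suppose that $\mathcal{B}$ is disjoint and separates
$N$, and that $\mathcal{B}$ and $N$ both have fewer than $2^\kappa$
elements. We claim that a block of any given type can be added to
$\mathcal{B}$ so that it remains disjoint and still separates $N$.

By Lemma~\ref{lem:forest}(\ref{forest:many}), there is a set $\mathcal{Q}$
of $2^\kappa$ new blocks of that type such that
$\mathcal{B} \cup \mathcal{Q}$ is disjoint. Let $y$ and $y'$ be distinct
points of $N$, and suppose that they are connected in
$\Delta(\mathcal{B} \cup \{Q\})$ for some $Q \in \mathcal{Q}$. Then the
unique path between them in the forest
$\Delta(\mathcal{B} \cup \mathcal{Q})$ uses an edge of $Q$, and no edge of
any other member of $\mathcal{Q}$. So each pair $y, y'$ rules out at most
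one $Q$. There are fewer than $2^\kappa$ pairs, and the claim follows.

\emph{Choosing the blocks.} Start with $\mathcal{B} = \emptyset$ and
$N = \{ y_i \mid i \in I \}$. By transfinite recursion, use the claim to add
one block of type $i$ for each $i \in I$. Then run through the points
$z \in Y$ in a well-order whose type is the initial ordinal $2^\kappa$. If
$z$ is already connected to a point of $N$ in $\Delta(\mathcal{B})$, do
nothing. Otherwise add $z$ to $N$, which is then still separated, and use
the claim to add a block of type $z$. At limit stages take unions;
separation persists because paths are finite. Before any given step,
$\mathcal{B}$ and $N$ have fewer than $2^\kappa$ elements, so the claim
always applies.

At the end, $N = \{ y_i \mid i \in I \} \amalg Z$ for some set $Z$, we have
one block of each type $i \in I$ and each type $z \in Z$, and every
component of $\Delta(\mathcal{B})$ contains exactly one point of $N$. Form
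$\Delta^+$ from $\Delta(\mathcal{B})$ by adding an edge from $y_*$ to each
$z \in Z$. Then $\Delta^+$ is a forest, and each of its components contains
exactly one of the points $y_i$.

\emph{The action.} Let $G$ be the free product of the groups $H_i$ and the
free group on generators $g_z$ $(z \in Z)$. Let $h \in H_i$ act on $Y$ as
$\phi_s h \phi_s^{-1}$, where $s$ is the chosen block of type $i$ and the
middle factor refers to the almost free action of $H$. Let $g_z$ act as
$\phi_{s'} \phi_s^{-1}$, where $(s, s')$ is the chosen block of type $z$.

A \demph{letter} is a non-identity element of some $H_i$, or an element
$g_z^{\pm 1}$. Applying a letter to a point of $Y$ is a \demph{step}. A
letter in $H_i$ fixes $y_i$, and we call such a step \demph{stationary}.
Every other step follows a path of positive length in $\Delta^+$:
\begin{itemize}
\item $h \in H_i$ moves $\phi_s(m)$, for $m \in M$, along the edges $(s, m)$
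and $(s, hm)$, which are distinct because $H$ acts freely on $M$
\item $g_z$ moves $\phi_s(m)$, for $m \in M$, along the edges $(s, m)$ and
$(s', m)$
\item $g_z$ moves $y_*$ along the added edge to $z$,
\end{itemize}
and $g_z^{-1}$ follows the paths of $g_z$ backwards. Conversely, two points
of $Y$ that are joined by an added edge, or have a common neighbour outside
$Y$, are related by a letter. So the orbits of $G$ are the intersections of
$Y$ with the components of $\Delta^+$, and each contains exactly one $y_i$.

\emph{The stabilizers.} Certainly $H_i$ fixes $y_i$. Conversely, let
$w \in G$ fix $y_i$. Write $w$ as a reduced word, so that adjacent letters
are not mutually inverse and do not lie in the same $H_j$. Apply its letters
to $y_i$ in turn.

Two consecutive non-stationary steps never backtrack along an edge. Indeed,
letters belonging to different blocks use different edges. The only other
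possibility is that both letters are $g_z$ or both are $g_z^{-1}$, and by
symmetry we may assume the former. The first step ends with an edge
$(s', m)$ or the added edge, and the second begins with an edge $(s, m')$ or
the added edge. But $s \neq s'$, and the steps cannot both use the added
edge, since $z \neq y_*$.

A maximal run of non-stationary steps would therefore give a walk of
positive length without backtracking, from some $y_j$ to some $y_k$. In a
forest, the ends of such a walk are distinct. This is impossible, as no
component of $\Delta^+$ contains two of these points. So every step is
stationary, and $w \in H_i$. \done
\end{prooflike}

We can now put the three parts together.

\begin{prooflike}{Proof of Theorem~\ref{thm:main}}
Take $G$, $Y$ and $(y_i)$ from Proposition~\ref{prop:action}. If $I$ and the
groups $H_i$ are all finite, take instead the finite group $G = \prod_i H_i$
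and the finite space $Y = \coprod_i G/H_i$, with $y_i$ the coset $H_i$. In
either case, there is a homomorphism $\varepsilon \colon G \to \signs$
extending every $\varepsilon_i$. Put $X = Y \times \signs$, with
\[
g(y, e) = (gy, \varepsilon(g) e), \qquad -(y, e) = (y, -e).
\]
Let $O$ be the symmetric operad supplied by
Proposition~\ref{prop:realize}, and let $S$ be its monad. Put
$x_i = (y_i, 1)$ and $P_i = O_{x_i}$.

Each point of $X$ lies in the orbit of $x_i$ or $-x_i$ for exactly one $i$.
By Lemma~\ref{lem:ord}, this proves~(\ref{main:all}). Also, $g x_i = e x_i$
if and only if $g \in H_i$ and $e = \varepsilon_i(g)$. By the same lemma,
this proves~(\ref{main:aut}). The remaining assertions are part of
Proposition~\ref{prop:realize}. \done
\end{prooflike}

\section{Operads without constants}
\label{sec:const}

The operads of Section~\ref{sec:operad} have a nullary operation, which is
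used to extract binary operations from ternary ones. Without nullary
operations, the space of orderings is much more restricted, and the
possibilities can again be determined exactly.

\begin{propn}
\label{prop:const}
Let $O$ be a symmetric operad with $O(0) = \emptyset$ and at least one
ordering. Then there are a family $(n_k)_{k \in K}$ of integers
$n_k \geq 2$ and a homeomorphism
\[
\Ord(O) \iso \prod_{k \in K} L(n_k)
\]
commuting with reversal. Every such product arises in this way.
\end{propn}

\begin{proof}
For the last assertion, take the free symmetric operad on generators of
arities $n_k$.

For the first, put $X = \Ord(O)$. Let $R$ be the symmetric operad in which
$R(\emptyset) = \emptyset$ and, for nonempty $A$, $R(A)$ is the set of all
functions $X \to L(A)$, composed pointwise. There is a map $O \to R$,
$\theta \mapsto \hat\theta$, given by $\hat\theta(x) = x(\theta)$.

An \demph{interval} of $u \in R(A)$ is a nonempty set $J \subseteq A$ that
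is an interval in $u(x)$ for every $x$. It is \demph{proper} if
$1 < |J| < |A|$. Restricting to $J$ and collapsing $J$ to a point give a
factorization $u = (u/J) \circ_J (u|J)$, and every factorization of $u$ into
two operations has this form. Call $u$ \demph{simple} if it has arity at
least $2$ and no proper interval. By induction, every operation of arity at
least $2$ is the composite of a tree of simple ones.

Suppose given, for each simple operation $u$, an order $v(u)$ on its inputs,
compatibly with relabelling. We claim that $v$ extends to a map of symmetric
operads $R \to L$. There is only one choice in arity $1$. Assume that $v$
has been defined in arities less than $n$, preserving relabelling and all
composites in that range. For a non-simple $u$ of arity $n$, choose a proper
interval $J$ and put
\[
v(u) = v(u/J) \circ_J v(u|J).
\]
It suffices to show that any other proper interval $J'$ gives the same
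result. By the inductive hypothesis, the right-hand side can be computed by
applying $v$ to the vertices of any tree refining the factorization at $J$.
If $J$ and $J'$ are nested or disjoint, the two factorizations have a common
refinement. Otherwise,
\[
J_1 = J \setminus J', \qquad J_2 = J \cap J', \qquad J_3 = J' \setminus J
\]
and their union are intervals, and $J_2$ lies between $J_1$ and $J_3$ in
every order $u(x)$. Hence
$u|(J \cup J') = w \circ (u|J_1, u|J_2, u|J_3)$, where
$w = b \circ_1 b = b \circ_2 b$ and $b \in R(2)$ records the relative order
of $J_1$ and $J_2$. These two expressions for $w$ give refinements of the
factorizations at $J$ and $J'$. They lead to the same value, since both
elements of $L(2)$ are associative. This proves the claim.

Consider the simple operations that occur as vertices in some tree with
composite $\hat\theta$, for some operation $\theta$ of $O$. Choose
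representatives $u_k \in R(n_k)$ $(k \in K)$ of their classes under
relabelling, and define
\[
\Phi \colon X \to \prod_{k \in K} L(n_k), \qquad
\Phi(x) = (u_k(x))_{k \in K}.
\]
This is injective, since each order $x(\theta)$ is a composite of
relabellings of the orders $u_k(x)$.

In a tree of total orders with no nullary vertices, the order at any vertex
can be read off from the composite: choose one leaf above each of its inputs
and restrict the composite order to those leaves. So $u_k(x)$ is a fixed
restriction of $x(\theta)$ for a suitable $\theta$. Hence $\Phi$ is
continuous and commutes with reversal.

Finally, let $(v_k) \in \prod_k L(n_k)$. Since $X$ is nonempty, the
symmetric groups act freely on $R$. So the assignment $v(u_k) = v_k$ extends
to all simple operations compatibly with relabelling, and then by the claim
to a map $v \colon R \to L$. Define $x \in X$ by
$x(\theta) = v(\hat\theta)$. Then $\hat\theta(x) = v(\hat\theta)$ for all
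$\theta$, and reading off the orders at the vertices gives $u_k(x) = v_k$.
So $\Phi$ is surjective, and therefore a homeomorphism. \done
\end{proof}

Thus, if a symmetric operad without constants has a finite nonzero number of
orderings, that number is a product of factorials. It cannot be $10$, for
instance, whereas Proposition~\ref{prop:realize} produces every positive
even number. So constants cannot be eliminated from that proposition. We do
not know whether they can be eliminated from Theorem~\ref{thm:groupoid},
although the example ending Section~\ref{sec:ord} realizes every nonzero
number of isomorphism classes without them.

\section{Further comments}
\label{sec:further}

The finite part of Theorem~\ref{thm:main} has a converse. Let $P$ be
generated by operations of arities $n_1, \ldots, n_r$, and let $O$ be its
symmetrization. An ordering of $O$ is determined by its values on the
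generators, so at most $n_1! \cdots n_r!$ isomorphism classes of operads
induce the same monad as $P$. If each $P(n)$ is finite then $\Aut(O)$ is
finite for the same reason. Hence the groupoids $\Opd(S)$ arising from
finitely generated operads that are finite in each arity are, up to
equivalence, exactly the nonempty finite groupoids.

Theorem~\ref{thm:groupoid} does not extend from groupoids to categories.
Consider the category of operads inducing the monad of $O$, with all maps
between them. By Lemma~\ref{lem:ord}, its slice over $O_y$ is equivalent to
the category whose objects are the endomorphisms $f$ of $O$ and whose maps
$f \to f'$ are the endomorphisms $g$ with $f'g = f$. This does not depend on
$y$, so all the slices are equivalent. In particular, the ordered set
$0 < 1$ cannot occur.

Theorems~\ref{thm:groupoid} and~\ref{thm:main} also hold for non-symmetric
topological operads and their monads on topological spaces, with the same
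examples regarded as discrete. Indeed, the monad of a topological operad $P$
sends the one-point space to $\sum_n P(n)$. So any topological operad
sharing its monad with a discrete one is itself discrete, and the question
reduces to the one for sets.

The closest earlier result is Leinster's example~\cite{Lei}. Ara, Groth and
Guti\'errez~\cite{AGG} study reversal as an autoequivalence of the whole
category of coloured non-symmetric operads, and of its higher-categorical
analogue. Szawiel and Zawadowski~\cite{SZ} characterize the equational
theories corresponding to symmetric operads, and to those on which the
symmetric groups act freely; in those settings the monad does determine the
operad.

Several of the tools used above are adaptations of familiar ones. The
composition in $K_B$ is that of the complete graph operads~\cite{Ber}. The
recovery of $X$ from $F$ is a variant of Stone duality, and the use of rigid
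auxiliary structures to prescribe an automorphism group goes back to
Frucht~\cite{Fru} and, for infinite groups, to work such as
Sabidussi's~\cite{Sab}. The homeomorphism $E \iso C$ in
Lemma~\ref{lem:almost} also follows from Shchepin's characterization of
Cantor cubes~\cite{Shc}. Proposition~\ref{prop:action} may be compared with
Iwanik's study~\cite{Iwa} of the orbit structures possible for a single
homeomorphism of a compact Hausdorff space; there the acting group is fixed,
whereas here it is ours to choose. The proof of
Proposition~\ref{prop:const} applies the substitution decomposition of
permutations~\cite{AA} to arbitrary families of total orders. For the
corresponding presentation of the operad of permutations, see~\cite{Gir}.

\end{document}
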